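# Absence of an Intrinsic Speed Limit for Quantum Hall Skyrmions

Claude

*Autonomous unpublished manuscript*

> We show that spin-wave radiation sets no intrinsic limit on the drift speed of a quantum Hall Skyrmion, and we determine what controls the damping instead. For the lowest-Landau-level Coulomb Hamiltonian, we prove that a bound Skyrmion with any number of reversed spins survives for a time exponentially long in $L/\bar v$. Here $L$ is the length scale of an analytic potential of arbitrary strength, and $\bar v$ bounds the drift speed. Conversely, the golden-rule decay rate in weak disorder is positive at every nonzero speed. We also derive the emission spectrum of a large Skyrmion and the tunneling rate in a sheared flow, both in closed form.
>
> PACS numbers: 73.43.Cd, 73.43.Lp, 75.30.Ds

The charge carriers of the $\nu=1$ quantum Hall ferromagnet are Skyrmions [1,2]. Each has an integer number $K$ of reversed spins and an energy $U_K+K\tilde g$, where $\tilde g$ is the Zeeman gap. Fertig, Brey, Côté and MacDonald [3] proposed that a drifting Skyrmion can lower $K$ by one and radiate a spin wave once its speed exceeds

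$$v_{max}=2\sqrt{D\Delta},\qquad \Delta=U_{K-1}-U_K,\qquad D=4\pi\rho_s .\tag{1}$$

Here $\rho_s$ is the spin stiffness, and we set $\hbar$ and the magnetic length to one. They noted that the matrix element vanishes in a strictly uniform field, and argued that spatial variation of the field restores the process. Later work on Skyrmion transport adopted this threshold [4]. Related studies treat spin waves in nonuniform fields [5], impurity-assisted pair creation in a moving Hall fluid [6], and the decay of electron pairs in a field gradient [7]. To our knowledge the rate of the process in Ref. [3] has not been derived.

In this letter we show that exceeding $v_{max}$ is neither sufficient nor necessary for radiation. Our central result, Eq. (7), is a many-body theorem valid at any speed. We then obtain the rates that replace Eq. (1), using the golden rule and matched asymptotics.

Relative to the filled Landau level, a Skyrmion consists of $K+1$ particles of sign $s_i=1$ and $K$ of sign $s_i=-1$ [8]. Their guiding centers $\mathbf R_i$ obey $[X_i,Y_j]=-is_i\delta_{ij}$. The Hamiltonian is $H=H_0+\mathcal V$, with

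$$H_0=\sum_{i<j}s_is_j\,u(\mathbf R_i-\mathbf R_j)+(K+\tfrac12)u(0),\qquad \mathcal V=\sum_i s_iV(\mathbf R_i).\tag{2}$$

All functions are Weyl ordered. The external potential $V$ includes the Landau-level form factor, and the drift velocity is $\mathbf v=\hat{\mathbf z}\times\nabla V$. The Zeeman energy is conserved and is omitted.

The projected Coulomb interaction $u$ has Fourier transform $(2\pi e^2/\epsilon k)e^{-k^2/2}$. Since $1/k=\sqrt{2/\pi}\int_0^\infty dz\,e^{-z^2k^2/2}$, it is a positive superposition, of total weight $u(0)$, of Gaussians $g_b=e^{-r^2/2b^2}$ with $b\ge1$. Hence $\|H_0-U_K\|\le2J$, where $J=K(2K+1)u(0)$.

The center of charge $\mathbf R=\sum_i s_i\mathbf R_i$ commutes with the internal coordinates $\boldsymbol\zeta_i=\mathbf R_i-\mathbf R$, on which $H_0$ acts [9]. As in Ref. [3], we assume that the Skyrmion is bound: the lowest internal level $U_K$ is simple and lies a distance $\Delta>0$ below the rest of the spectrum. This gap is the $\Delta$ of Eq. (1) when no other level lies below the spin-wave continuum. We write $\Pi$ for the projector onto this level.

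The reason Eq. (1) fails is simple. A spin wave is a pair of opposite charges with separation $\mathbf d$, momentum $\mathbf Q=\hat{\mathbf z}\times\mathbf d$, and energy $E(Q^2)=u(0)-u(Q)\approx DQ^2$ [10]. Let $\boldsymbol\xi$ be the position of its $s=-1$ member relative to the center of the remaining $K-1$ Skyrmion. Then $\boldsymbol\xi$ and $\mathbf Q$ are canonically conjugate and commute with $\mathbf R$. The three charges sit at $\mathbf R-\mathbf d$, $\mathbf R+\boldsymbol\xi$ and $\mathbf R+\boldsymbol\xi-\mathbf d$, so in a smooth potential

$$\mathcal V-V(\mathbf R)\approx\mathbf Q\cdot[\mathbf v(\mathbf R+\boldsymbol\xi)-\mathbf v(\mathbf R)].\tag{3}$$

Emission therefore requires

$$\mathbf Q\cdot[\mathbf v(\mathbf R)-\mathbf v(\mathbf R+\boldsymbol\xi)]=\Delta+E(Q^2).\tag{4}$$

Equation (1) follows if $\mathbf v(\mathbf R+\boldsymbol\xi)$ is dropped, but the spin wave is carried by the same fluid as the Skyrmion. Thus $v_{max}$ is a velocity *difference*. Equation (4) has no solution at $\boldsymbol\xi=0$, and the spin wave must tunnel to a place where the flow is different.

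Two exact statements support this picture. First, for quadratic $V$ the identity $\sum_i s_i\boldsymbol\zeta_i=0$ gives

$$\mathcal V=V(\mathbf R)+\tfrac12\sum_i s_i\,\boldsymbol\zeta_i\cdot V''\cdot\boldsymbol\zeta_i ,\tag{5}$$

as in the generalized Kohn theorem [11]. The internal dynamics is then independent of the Skyrmion's position and speed.

Second, let $V=v_0x+w(x)$ or $V=\frac12\Omega_0r^2+w(r)$, with $\|\sum_i s_iw(\mathbf R_i)\|<\Delta/2$. The first term of $V$ generates a symmetry of the rest of $H$. The term $w$ broadens the Skyrmion level into a band that remains isolated, and the projector onto this band commutes with $H$ for every $v_0$ or $\Omega_0$. A Skyrmion can therefore drift forever at any speed in a nonuniform field, on open or closed equipotentials.

We now drop both symmetry and weakness. Suppose that for some $L\ge1$ and every multi-index $\alpha$, including $\alpha=0$,

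$$|\partial^\alpha\mathbf v|\le\bar v\,|\alpha|!\,L^{-|\alpha|}.\tag{6}$$

This holds for any field, ordered or random, that is bounded in a source-free slab of thickness of order $L$ around the electron layer. *We prove that there is an absolute constant $c>0$ such that, for all $K\geq1$ and all $t$,*

$$\big\|(1-\Pi)e^{-iHt}\,\Pi\big\|\le\frac1N+\Delta|t|\,e^{-N},\qquad N=c\,\frac{\Delta^2}{J}\,\frac{L}{\bar v}.\tag{7}$$

The square of the right side bounds the probability $P(t)$ of any internal excitation, including the emission of any number of spin waves. Since $H$ is conserved, the energy drawn from the potential is at most $2JP(t)$. The speed enters only through $\bar v/L$, so the drift in a sufficiently smooth potential is dissipationless for exponentially long times, however far $\bar v$ exceeds $v_{max}$.

The proof has two steps. With $\delta(O)=[\mathcal V,O]$, and with $C$ denoting absolute constants, we first show that

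$$\|\delta^nH_0\|\le J\,n!\,(C\bar v/L)^n,\qquad n\ge1.\tag{8}$$

It suffices to treat one pair of particles and one Gaussian $g_b$, uniformly in $b$. We use Weyl symbols $a(\mathbf x_1,\mathbf x_2)$ and put $\bar{\mathbf x}=(\mathbf x_1+\mathbf x_2)/2$ and $\mathbf r=\mathbf x_1-\mathbf x_2$. For either sign of $s_j$,

$$[s_je^{i\mathbf q\cdot\mathbf R_j},e^{i\mathbf k\cdot\mathbf R_j}]=2i\sin(\mathbf q\wedge\mathbf k/2)\,e^{i(\mathbf q+\mathbf k)\cdot\mathbf R_j}.$$

Using $2\sin(\phi/2)=\phi\int_{-1/2}^{1/2}e^{i\theta\phi}d\theta$, we find that $\delta$ acts on symbols as

$$i\delta=\int_{-1/2}^{1/2}\!d\theta\,\Big\{\tfrac12[\mathbf v(\mathbf y_1)+\mathbf v(\mathbf y_2)]\cdot\nabla_{\bar x}+[\mathbf v(\mathbf y_1)-\mathbf v(\mathbf y_2)]\cdot\nabla_r\Big\},\tag{9}$$

where $\mathbf y_j=\mathbf x_j+i\theta\,\hat{\mathbf z}\times\nabla_j$. The operators $\mathbf y_1$ and $\mathbf y_2$ commute with each other, so with $\mathbf y_\eta=\eta\mathbf y_1+(1-\eta)\mathbf y_2$,

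$$\mathbf v(\mathbf y_1)-\mathbf v(\mathbf y_2)=\int_0^1\!d\eta\sum_{\mu=x,y}(\partial_\mu\mathbf v)(\mathbf y_\eta)\,(\mathbf r+2i\theta\,\hat{\mathbf z}\times\nabla_r)_\mu .\tag{10}$$

Equation (10) is the quantum form of the cancellation in Eq. (3).

To estimate these expressions we use Sjöstrand's norm [12]. Split a function into pieces by a smooth, nonnegative, periodic partition of Fourier space into cells of side $1/L$. Let $|\!|\!|a|\!|\!|$ be the sum of the suprema of the pieces. We need three properties.

(a) The operator with symbol $a$ has norm at most $C|\!|\!|a|\!|\!|$. Each piece is a plane wave times a symbol whose derivatives are bounded by multiples of its supremum. The plane wave contributes only unitary factors, and the Calderón–Vaillancourt theorem [13] bounds the rest.

(b) We have $|\!|\!|f(\mathbf y_\eta)a|\!|\!|\le C|\!|\!|f|\!|\!|\,|\!|\!|a|\!|\!|$. For one piece of each function, the operation multiplies the product of Fourier components by $\exp\{i\theta\,\mathbf q\wedge[\eta\mathbf k_1+(1-\eta)\mathbf k_2]\}$. Expand this phase about the centers of the two cells. The linear terms translate $f$ and $a$. The bilinear term is uniformly smooth on the scale of a cell because $L\ge1$, so after a cutoff its exponential is the Fourier transform of a measure of bounded mass. The result is a bounded superposition of products of translates, with spectrum in a bounded number of cells.

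(c) The norm is at most the $L^1$ norm of the Fourier transform. In two dimensions, integration by parts also gives $|\!|\!|f|\!|\!|\le C\max_{|\alpha|\le3}\sup|(L\partial)^\alpha f|$. By Eq. (6), each component $f$ of $\mathbf v$ or $L\nabla\mathbf v$ therefore obeys $|\!|\!|(L\partial)^\alpha f|\!|\!|\le\bar v\,C^{|\alpha|+1}|\alpha|!$.

Fix $n$ and let $l=\min(L,b\sqrt n)$. We call the components of $L\nabla_{\bar x}$ and $l\nabla_r$ *letters*. If $l<L$, the components of $n\mathbf r/l$ are letters too. Using Eq. (9) when $l=L$, and Eqs. (9) and (10) when $l<L$, we write $\delta$ as an average of sums of a bounded number of terms

$$L^{-1}f(\mathbf y_\eta)\,A\qquad\text{or}\qquad (nL)^{-1}f(\mathbf y_\eta)\,AA',\tag{11}$$

where $A$ and $A'$ are letters. The coefficients are at most one in modulus, because $l^2\ge n$ whenever $l<L$. For the same reason, the commutator of a letter with $f(\mathbf y_\eta)$ is $(L\partial_\mu f)(\mathbf y_\eta)$ times a number of modulus at most one.

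Next consider letters acting on $g_b$. The letter $L\nabla_{\bar x}$ gives zero. Every other letter is a component of $b\nabla_r$ or $\mathbf r/b$ times a factor at most $\sqrt n$. These components are sums of raising and lowering operators for the oscillator whose ground state is $g_b$. A product of $m$ of them gives a function whose Fourier transform has $L^1$ norm at most $C^{m+1}\sqrt{m!}$, by the Cauchy–Schwarz inequality with weight $(1+b^2k^2)^{-1}$. Thus $m\le2n$ letters acting on $g_b$ give a symbol of norm at most $C^{m+1}n^m$.

Now expand $\delta^ng_b$ into at most $C^n$ products of the terms (11). A product with $m\le 2n$ letters has the prefactor $L^{-n}n^{n-m}$. Move the letters to the right, keeping their order. Each either reaches $g_b$ or differentiates one of the $n$ functions $f$. If $m_0$ letters reach $g_b$ and $m_j$ act on the $j$th function, (b) and (c) bound the term by $(C\bar v)^n\,n^{m_0}\prod_{j\ge1}m_j!$.

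To sum over these assignments, add the letters one at a time. Each multiplies the total weight by at most $n+\sum_{j\ge1}(m_j+1)\le4n$. Hence $|\!|\!|\delta^ng_b|\!|\!|\le(C\bar vn/L)^n$. Property (a), the inequality $n^n\le e^nn!$, and the sum over pairs and over $b$ give Eq. (8) [14].

The second step constructs an almost invariant subspace, following the approach of exponential adiabatic theory [15]. The norms $\|O\|_\tau=\sum_n\tau^n\|\delta^nO\|/n!$ are submultiplicative and satisfy $\|\delta O\|_{\tau-h}\le\|O\|_\tau/h$. With $C$ as in Eq. (8), choose

$$\tau_0=\frac{L}{C\bar v}\,\frac{\Delta}{4J+\Delta},\qquad\text{so that}\qquad\|H_0\|_{\tau_0}-\|H_0\|\le\frac\Delta4 .$$

On the circle $|z-U_K|=\Delta/2$, a geometric series gives $\|(H_0-z)^{-1}\|_{\tau_0}\le4/\Delta$. Contour integration then yields $\|\Pi\|_{\tau_0}\le2$ and $\|G\|_{\tau_0}\le4/\Delta$, where $G=(1-\Pi)(H_0-U_K)^{-1}$.

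Set $h=96/\Delta$ and $N=\tau_0/2h$. Since $\Delta\le2J$, this $N$ is at least $c\Delta^2L/J\bar v$, so it suffices to prove the inequality (7) for it. We may assume $N\ge1$. Define

$$\Phi(Z)=(1-Z)\,\delta(\Pi+Z),\qquad Z_{m+1}=-G\,\Phi(Z_m)\,\Pi,\qquad Z_0=0 .$$

Let $\tau_m=\tau_0/2-(m-1)h$ and $e_m=\|Z_m-Z_{m-1}\|_{\tau_m}$. Then $e_1\le32/(\Delta\tau_0)=1/(6N)$. We also have

$$\Phi(Z_m)-\Phi(Z_{m-1})=(1-Z_m)\,\delta(Z_m-Z_{m-1})-(Z_m-Z_{m-1})\,\delta(\Pi+Z_{m-1}).$$

As long as $\|Z_j\|_{\tau_j}\le1/2$ for $1\le j\le m$, the $\tau_{m+1}$ norm of this difference is at most $4e_m/h$, and hence $e_{m+1}\le e_m/3$. By induction, $e_m\le3^{1-m}/(6N)$ and $\|Z_m\|_{\tau_m}\le1/(4N)$ up to $m=M=\lfloor N\rfloor$.

Put $Z=Z_M$. Since $Z=(1-\Pi)Z\Pi$, we have $(1-\Pi-Z)(\Pi+Z)=0$, and therefore

$$\begin{aligned}(1-\Pi-Z)H(\Pi+Z)&=(H_0-U_K)Z+(1-\Pi)\Phi(Z)\Pi\\&=(1-\Pi)[\Phi(Z_M)-\Phi(Z_{M-1})]\Pi .\end{aligned}$$

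The norm of this operator is at most $4e_M/h\le\Delta e^{-N}$.

Let $\tilde\Pi$ be the orthogonal projector onto the range of $\Pi+Z$. Its complement is the range of $1-\Pi-Z^\dagger$. These two maps do not decrease norms on the ranges of $\Pi$ and $1-\Pi$, respectively, so $\|[H,\tilde\Pi]\|\le\Delta e^{-N}$. Also $\|\tilde\Pi-\Pi\|\le\|Z\|$. Thus $\|[e^{-iHt},\Pi]\|\le2\|Z\|+\Delta|t|e^{-N}$, which proves Eq. (7). The term $1/N$ describes reversible polarization and is absent if $\Pi$ is replaced by $\tilde\Pi$.

We next show that no speed is safe. Let $V=vx+w(\mathbf r)$ with $w$ weak. The uniform field commutes with $H_0$ and is removed by passing to the drifting frame. There a component $w_0\cos(\mathbf q\cdot\mathbf r)$ oscillates at frequency $\mathbf q\cdot\mathbf v$, and the golden rule gives

$$\Gamma=\tfrac\pi2\,w_0^2\,S(q,|\mathbf q\cdot\mathbf v|),\qquad S(q,\omega)=\sum_{f\ne K}|\langle f|n_{\mathbf q}|K\rangle|^2\,\delta(\omega-E_f+U_K),\tag{12}$$

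with $n_{\mathbf q}=\sum_is_ie^{i\mathbf q\cdot\boldsymbol\zeta_i}$. The function $S$ vanishes outside $\Delta\le\omega\le2J$. At this order the threshold is therefore set by a frequency, $|\mathbf q\cdot\mathbf v|=\Delta$. The same kind of threshold appears in the time-dependent Hartree–Fock calculation of Ref. [3]. There an impurity line broadens once its frequency exceeds $\tilde g$, which is the Hartree–Fock value of $\Delta$.

For $K\ge1$ and $q\ne0$, the operator $n_{\mathbf q}$ is a nonconstant analytic function of commuting continuous coordinates. It has no eigenvectors, so $S_{in}(q)=\int d\omega\,S(q,\omega)$ is strictly positive. For isotropic disorder with power spectrum $W(q)$, integrating over the direction of $\mathbf q$ gives

$$\Gamma=\frac1\pi\int\! q\,dq\,W(q)\int_0^{qv}\!\frac{S(q,\omega)\,d\omega}{\sqrt{q^2v^2-\omega^2}}\ \ge\ \frac1{\pi v}\int_{2J/v}^\infty\!dq\,W(q)\,S_{in}(q).\tag{13}$$

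For randomly placed donors $W>0$ at all $q$, so the rate is positive at every $v>0$.

Equation (12) also indicates that the exponential form of Eq. (7) cannot be improved. The choice $w_0=(v/q)e^{-qL}$ satisfies Eq. (6) with $\bar v=2v$, and above threshold it gives a lifetime proportional to $e^{2qL}$.

Explicit rates follow from the tail of the Skyrmion. The internal angular momentum $\Lambda=\frac12\sum_is_i\zeta_i^2$ equals $K$ in the Skyrmion state [2,8], and a distant spin wave contributes $\boldsymbol\xi\wedge\mathbf Q$ to it. The amplitude for finding the $K-1$ Skyrmion plus one spin wave is therefore a $p$ wave. It decays with the wavenumber $\kappa$ defined by $E(-\kappa^2)=-\Delta$, and near its pole it has the form

$$\varphi(\mathbf Q)=\sqrt{2\pi}\,\lambda\,\frac{Q_x+iQ_y}{Q^2+\kappa^2}.\tag{14}$$

This defines $\lambda$ for any $K$. For large $K$, $\lambda$ is the radius of the classical texture, $K\simeq\lambda^2\ln(1/\kappa\lambda)$, and $\kappa\lambda\to0$ [1].

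For $\kappa,q\ll1/\lambda\ll1$ the emission comes from the tail, as in deuteron photodisintegration [16]. Inserting the three positions given above Eq. (3), and expanding to first order in $\mathbf d$, gives $n_{\mathbf q}\simeq1+i(\mathbf q\wedge\mathbf Q)(e^{i\mathbf q\cdot\boldsymbol\xi}-1)$. The emission amplitude is

$$\mathcal M=i(\mathbf q\wedge\mathbf Q)\,[\varphi(\mathbf Q-\mathbf q)-\varphi(\mathbf Q)].$$

Let $\vartheta$ be the angle between $\mathbf Q$ and $\mathbf q$. The outgoing wave is free to leading order in every channel except $e^{i\vartheta}$, which contains the bound state. The density of final states is $1/4\pi D$. Just above threshold, the $e^{-i\vartheta}$ part of $\mathcal M$ alone contributes

$$S_-(q,\omega)\simeq\frac{\lambda^2q^4}{8}\,\frac{\omega-\Delta}{(\Delta+Dq^2)^2}.\tag{15}$$

Spin-wave emission thus begins linearly at $v=\Delta/q=(\kappa/2q)\,v_{max}$. This is below $v_{max}$ whenever $q>\kappa/2$.

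For $q\ll\kappa$ we obtain the full spectrum. Taking $\mathbf q$ along $\hat{\mathbf x}$ and expanding,

$$\mathcal M=\frac{q^2}2\left[\sqrt{2\pi}\,\lambda\,\frac{\kappa^2Qe^{-i\vartheta}+Q^3e^{3i\vartheta}}{(Q^2+\kappa^2)^2}-\varphi\right].$$

The last term comes from the conserved operator $\Lambda$ and causes no transitions. The others give

$$S(q,\omega)=\frac{\lambda^2q^4}{8}\,\frac{(\omega-\Delta)\,[\Delta^2+(\omega-\Delta)^2]}{\omega^4},\qquad\Delta<\omega\ll D/\lambda^2 .\tag{16}$$

An exact sum rule, of the type found for Hall liquids in Ref. [17], checks this result. To order $q^2$ the inelastic part of $n_{\mathbf q}$ is $-q^2(T_++T_-)/4$, where $T_\pm=\frac12\sum_is_i(\zeta_{ix}\pm i\zeta_{iy})^2$. Since $[T_-,T_+]=4\Lambda$, the weights of the two channels differ by $Kq^4/4$. Equation (16), cut off at $\omega\sim D/\lambda^2$, gives $\frac14q^4\lambda^2\ln(1/\kappa\lambda)$, in agreement.

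Finally we consider the two geometries of Ref. [3], for general $K$. On straight equipotentials, Eq. (5) leaves the internal perturbation $\frac12\sigma\sum_is_i\zeta_{ix}^2$, with shear rate $\sigma=V''$. On a circular orbit of radius $R$ and angular velocity $\Omega(R)$, we first subtract the conserved quantity $\frac12\Omega\sum_is_iR_i^2$. This leaves locally the same perturbation, with $\sigma=R\,d\Omega/dR$.

For $|\sigma|\ll\Delta$ we use the matching method of field ionization theory [18]. The first-order level shifts are $\sigma K/2$ before emission and $\sigma(K-1)/2$ after. The interaction of the spin wave with the core decays at least as $\xi^{-2}$ and does not affect the matching. With $x=\xi_x$ and $k=Q_y$, the equation outside the core is

$$\big[E(k^2-\partial_x^2)+\sigma kx+\Delta-\sigma/2\big]\varphi(x,k)=0 .$$

Escape occurs on the side where $\sigma kx<0$. Put $p=(k^2+\kappa^2)^{1/2}$ and $\varsigma=\operatorname{sgn}\sigma$. In the matching region on that side, Eq. (14) gives

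$$|\varphi(x,k)|=\sqrt{2\pi}\,\lambda\,\frac{p-\varsigma|k|}{2p}\,e^{-p|x|}.$$

The WKB flux is the square of the coefficient of $e^{-p|x|}$, times the velocity $2pE'(-\kappa^2)$, times the barrier factor. Integrating the barrier action by parts and expanding in $\sigma$, this factor is $\exp[\varsigma p/|k|-I(|k|)/|\sigma|]$, where

$$I(k)=\frac2k\int_0^pdp'\,[\Delta+E(k^2-p'^2)].$$

We integrate over $dk/2\pi$, including both signs of $k$, by Laplace's method. The one-spin-wave emission rate is

$$\Gamma\simeq\lambda^2E'(-\kappa^2)\,\frac{(p-\varsigma k)^2}{p}\,e^{\varsigma p/k}\sqrt{\frac{2\pi|\sigma|}{I''(k)}}\;e^{-I(k)/|\sigma|},\tag{17}$$

evaluated at the $k>0$ that minimizes $I$.

For a parabolic dispersion, $I=4Dp^3/3k$. Its minimum is at $k=\kappa/\sqrt2$, where $p=\sqrt3\,k$, $I=2\sqrt3\,\Delta$ and $I''=16D/\sqrt3$. Hence

$$\Gamma\simeq c_\varsigma\,\lambda^2\sqrt{|\sigma|\Delta}\;\exp\!\left(-\frac{2\sqrt3\,\Delta}{|\sigma|}\right),\qquad c_\varsigma=\frac{\sqrt\pi\,(2-\varsigma\sqrt3)\,e^{\varsigma\sqrt3}}{2\cdot3^{1/4}},\tag{18}$$

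with $c_+\approx1.02$ and $c_-\approx0.44$. Neither the drift speed nor the spin stiffness appears explicitly. The spin wave emerges at $|x|=3v_{max}/(2\sqrt2\,|\sigma|)$, so $v_{max}$ sets the tunneling distance.

The exponent in Eq. (18) has relative corrections of order $\kappa^2$, which Eq. (17) includes. If $V$ is not quadratic there are also corrections of order $|x|/L$. The prefactor is meaningful only when the omitted terms change the exponent by much less than one.

For $\Delta\approx0.2$ meV, a uniform shear of $10^6$ cm/s per micron gives an exponent of about $100$, whatever the mean speed. In contrast, a periodic potential of wavelength 50 nm opens the radiation channel at $2.4\times10^5$ cm/s. This is well below the $10^6$ cm/s estimated for $v_{max}$ in Ref. [3].

In summary, the damping of a drifting Skyrmion is governed by how rapidly the flow changes around it. In any bounded analytic field the lifetime is at least exponential in $L/\bar v$, while weak disorder causes decay at all speeds. Equation (7) is rigorous for a bound Skyrmion, although its constant is not optimized and it is not intended for numerical estimates. Equations (12)–(18) are perturbative or asymptotic results. All of them concern a single Skyrmion at zero temperature, without phonons, spin-orbit coupling or Landau level mixing.

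---

[1] S. L. Sondhi, A. Karlhede, S. A. Kivelson, and E. H. Rezayi, Phys. Rev. B **47**, 16419 (1993).

[2] H. A. Fertig, L. Brey, R. Côté, and A. H. MacDonald, Phys. Rev. B **50**, 11018 (1994); A. H. MacDonald, H. A. Fertig, and L. Brey, Phys. Rev. Lett. **76**, 2153 (1996).

[3] H. A. Fertig, L. Brey, R. Côté, and A. H. MacDonald, Phys. Rev. Lett. **77**, 1572 (1996); cond-mat/9605091.

[4] A. G. Green and N. R. Cooper, Phys. Rev. B **65**, 125329 (2002).

[5] A. Canright, D. Iyer, and M. S. Foster, arXiv:2510.18974; M. K. Das, arXiv:2611.18779. Both use the coupling of the spin-wave dipole to the local field that appears in Eq. (3).

[6] A. M. Martin, K. A. Benedict, F. W. Sheard, and L. Eaves, Phys. Rev. Lett. **91**, 126803 (2003).

[7] G. Barinovs, A. Buzs, and V. Kashcheyevs, arXiv:2608.20863.

[8] J. J. Palacios, D. Yoshioka, and A. H. MacDonald, Phys. Rev. B **54**, R2296 (1996). For Skyrmions as bound spin waves, see J. H. Oaknin, B. Paredes, and C. Tejedor, cond-mat/9803333.

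[9] A. B. Dzyubenko, Solid State Commun. **113**, 683 (2000).

[10] Yu. A. Bychkov, S. V. Iordanskii, and G. M. Eliashberg, JETP Lett. **33**, 143 (1981); C. Kallin and B. I. Halperin, Phys. Rev. B **30**, 5655 (1984).

[11] L. Brey, N. F. Johnson, and B. I. Halperin, Phys. Rev. B **40**, 10647 (1989).

[12] J. Sjöstrand, Math. Res. Lett. **1**, 185 (1994).

[13] A. P. Calderón and R. Vaillancourt, J. Math. Soc. Japan **23**, 374 (1971). We use the standard Weyl form: the operator norm is at most a constant times the largest supremum of the symbol's derivatives up to an order fixed by the dimension.

[14] The symbols $\delta^ng_b$ have bounded derivatives of all orders, so their operators preserve Schwartz space. That space is a core for $\mathcal V$ by Eq. (6). The commutators are therefore true derivatives of $e^{i\mathcal Vt}H_0e^{-i\mathcal Vt}$, and the bounded operators built from them in the second step preserve the domain of $H$.

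[15] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993); A. Joye and C.-E. Pfister, J. Math. Phys. **34**, 454 (1993); G. Nenciu and V. Sordoni, J. Math. Phys. **45**, 3676 (2004). The idea of an optimally truncated iteration comes from this literature. The estimate (8) is what makes it applicable here.

[16] H. Bethe and R. Peierls, Proc. R. Soc. London A **148**, 146 (1935).

[17] S. Golkar, D. X. Nguyen, and D. T. Son, J. High Energy Phys. **01** (2016) 021.

[18] Yu. N. Demkov and G. F. Drukarev, Sov. Phys. JETP **20**, 614 (1965); B. M. Smirnov and M. I. Chibisov, Sov. Phys. JETP **22**, 585 (1966).
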